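# A short proof of the strong quantitative isoperimetric inequality by a tilted calibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hensel and Laux proved a quantitative isoperimetric inequality for a calibration excess, together with a perturbative version with the sharp constant 1/2. We give a much shorter proof of both theorems. We approximate the set, in volume only, by a star-shaped set, and then test its perimeter against one vector field, built from a Poisson equation on the sphere. No derivative of the height function is estimated. The argument also gives a power-type remainder and applies to unbounded sets.

## 1. Introduction

### The theorems

Let $d\ge2$. Let $B_R\subset\mathbb R^d$ be the open ball of radius $R$ about the origin, and put $B=B_1$, $S=\partial B$, $\omega=|B|$. Write $x=r\theta$ with $r=|x|$ and $\theta\in S$. For a set $F$ of finite perimeter $P(F)$, with reduced boundary $\partial^*F$ and outer normal $\nu$, define
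$$
D(F)=P(F)-P(B),\qquad E(F)=\int_{\partial^*F}(1-X\cdot\nu)\,d\mathcal H^{d-1},\qquad X(x)=(2-|x|)_+\,x .
$$
Hensel and Laux [HL] use the field $\xi=-X$ and the inner normal, so $E(F)$ is exactly their relative energy $E_{rel}[F|\xi]$.

**Theorem 1.** *There is $C=C(d)$ such that every set $F\subset\mathbb R^d$ of finite perimeter with $|F|=\omega$ satisfies*
$$\inf_{y\in\mathbb R^d}E(F-y)\le C\,D(F).$$

**Theorem 2.** *Let $R\ge2$. There is $C=C(d,R)$ such that every set $F\subset\mathbb R^d$ of finite perimeter with*
$$|F|=\omega,\qquad \int_{F\cap B_R}x\,dx=0 \tag{1}$$
*satisfies*
$$D(F)\ge\Big(\frac12-C\,E(F)^{\frac1{3d-1}}\Big)E(F). \tag{2}$$
*The constant $1/2$ is sharp: there are centred ellipsoids of volume $\omega$ in $B_2$ along which $E\to0$ and $D/E\to1/2$.*

Theorem 1 is [HL, Theorem 1]. Theorem 2 contains [HL, Theorem 2]. That result assumes $|F|=\omega$, $F\subset B_R$ and $\int_Fx\,dx=0$, and states that for each $\gamma\in(0,1)$ one has $D(F)\ge\frac{1-\gamma}2E(F)$ once $E(F)\le\varepsilon(d,R,\gamma)$. By (2), one may take $\varepsilon=(\gamma/(2C))^{3d-1}$.

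### Previous proofs

Fuglede [Fu] proved stability for nearly spherical sets using spherical harmonics. For general sets, the sharp inequality for the Fraenkel asymmetry was proved in three ways:

- by Fusco, Maggi and Pratelli [FMP], using symmetrization;
- by Figalli, Maggi and Pratelli [FiMP], using optimal transport and a trace inequality;
- by Cicalese and Leonardi [CL], using a selection principle and the regularity of almost minimizers.

Fusco and Julin [FJ] used that regularity theory to prove the strong form, which controls the oscillation of the normal. Their inequality is equivalent to Theorem 1 (see Section 6).

Hensel and Laux [HL] removed the regularity theory and obtained the sharp perturbative constant. Theirs is the most elementary earlier proof of these theorems that I know. Independently, Figalli and Zhang [FZ] proved a $BV$ version of Fuglede's estimate by compactness and star-shaped rearrangement. The perturbative theorem of [HL] has since been used to make the stability of the Faber–Krahn inequality effective [GMR].

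### What is new

Most of the proof in [HL, §§4.1–4.5] serves to control the derivative of a height function $h$. It classifies rays by $BV$ slicing and estimates separately the small-slope, large-slope and singular parts of the derivative. It then mollifies $h$ at a scale tied to $E$, proves a sharp $H^1$ bound for the mollified function, and bounds the mollification error.

All these derivative estimates can be dropped. A lower bound for the perimeter only needs a vector field of length at most one. The normal to the graph $r=1+h(\theta)$ is roughly $\theta-\nabla h$. We use instead the unit field
$$\sqrt{1-|\nabla\varphi|^2}\;\theta-\nabla\varphi,\qquad\text{where}\quad -\Delta\varphi=2d\,(h-\text{affine part of }h).$$
On spherical harmonics of degree two, which are the extremal ones, $\varphi$ agrees with $h$, so the constant stays sharp. On the other hand, $\nabla\varphi$ and the divergence of the field are controlled by $\sup|h|$ alone. It is therefore enough that the region under the graph approximate $F$ in volume, and this is easy to arrange.

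Theorem 2 does not assume that $F$ is bounded. So we also avoid the reduction to bounded sets that [HL] takes from [FJ] and [FMP].

Several ingredients are borrowed. Identity (4) and the idea of approximating $F$ along rays come from [HL], which builds on [FH]. The use of the spectral gap is Fuglede's. Test fields that depend on the set go back to Gromov's proof of the isoperimetric inequality [Gr]. Centring with a bounded weight appears in [FZ]. No result of these papers is used below.

## 2. Preliminaries

We use the following textbook facts; see [AFP] or [M] for (a)–(c) and (e). Here $F$ has finite volume and finite perimeter.

**(a)** $\int_F\operatorname{div}Z=\int_{\partial^*F}Z\cdot\nu$ for every bounded Lipschitz vector field $Z$.

**(b)** If $|F|=\omega$, then $D(F)\ge0$, with equality only for balls, up to null sets. In functional form, $d\omega^{1/d}\|f\|_{L^p}\le \mathrm{TV}(f)$ for $f\in BV(\mathbb R^d)$, where $p=d/(d-1)$ and $\mathrm{TV}$ is the total variation.

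**(c)** There are bounded smooth open sets $U_j$ with $|U_j\triangle F|\to0$ and $P(U_j)\to P(F)$.

**(d)** The eigenvalues of $-\Delta$ on $S$ are $k(k+d-2)$, $k\ge 0$. The eigenfunctions with $k\le1$ span the affine functions, and all other eigenvalues are at least $2d$.

**(e)** A sequence of sets with bounded perimeters has a subsequence converging in $L^1_{\rm loc}$, and perimeter is lower semicontinuous under this convergence. If $Q$ is an open cube and $|F\cap Q|\le|Q|/2$, then $|F\cap Q|^{1/p}\le C(d)P(F;Q)$.

Fact (e) and the equality case in (b) are needed only for Theorem 1. For functions on $S$, the symbols $\nabla$ and $\Delta$ denote the spherical gradient and Laplacian, and $\|\cdot\|$ is the $L^2(S)$ norm.

### The excess as deficit plus a bulk term

Put $s=\min\{|r-1|,1\}$. Then $|X|=1-s^2$, so
$$1-X\cdot\nu\ge s^2\ge0. \tag{3}$$
Also put
$$w=d-1-\operatorname{div}X=\begin{cases}(d+1)(r-1),&r<2,\\ d-1,&r>2.\end{cases}$$
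Thus $w$ has the sign of $r-1$, and $s\le|w|\le d+1$.

Let $|F|=\omega$ and $\sigma=\chi_F-\chi_B$, so that $\int\sigma=0$. By (a), $E(F)=P(F)-\int_F\operatorname{div}X$ and $P(B)=\int_B\operatorname{div}X$. Hence
$$E(F)=D(F)+W(F),\qquad W(F):=\int\sigma w\,dx=\int_{F\triangle B}|w|\,dx. \tag{4}$$
Since $D(F)\ge0$, this gives
$$\int_{F\triangle B}s\,dx\le W(F)\le E(F)\le D(F)+(d+1)|F\triangle B|. \tag{5}$$

### A gradient bound

**Lemma 3.** *If $\varphi\in C^\infty(S)$, then $\sup|\nabla\varphi|\le2\sup|\Delta\varphi|$.*

*Proof.* This is the classical reflection argument; compare [GT, §3.4]. Let $M=\sup|\Delta\varphi|$. Fix $\theta_0\in S$ and a unit vector $e\perp\theta_0$, and put $z=\theta\cdot e$. The functions
$$\psi(\theta)=\tfrac12\big(\varphi(\theta)-\varphi(\theta-2ze)\big),\qquad b(\theta)=2z-\tfrac12z^2$$
vanish on $\{z=0\}$. On the hemisphere $\{z>0\}$ we have $|\Delta\psi|\le M$ and
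$$-\Delta b=1-z^2+(d-1)z(2-z)\ge1 .$$
The maximum principle gives $\psi\le Mb$ there. Differentiating at $\theta_0$ in the direction $e$, we get $\partial_e\varphi(\theta_0)=\partial_e\psi(\theta_0)\le2M$. ∎

## 3. Approximation in volume by a star-shaped set

For $h:S\to(-1,1)$, let $G_h=\{r\theta:0\le r<1+h(\theta)\}$.

**Lemma 4.** *Let $F$ have finite perimeter and $|F|=\omega$. Suppose $E:=E(F)=\delta^{3d-1}$ with $0<\delta\le1/4$. Then there is $h\in C^\infty(S)$ with*
$$|h|\le\delta,\qquad |F\triangle G_h|\le C(d)\,\delta E .$$

*Proof.* Let $A$ be the shell $\{|r-1|\le\delta\}$.

*Outside the shell.* Apply the Sobolev inequality (b) to $s^2\sigma$. Since $s=0$ on $S$ and $|\nabla s^2|\le2s$, the product rule, (3) and (5) give
$$\delta^2\,|(F\triangle B)\setminus A|^{1/p}\le C\,\mathrm{TV}(s^2\sigma)\le C\Big(\int_{\partial^*F}s^2+2\int_{F\triangle B}s\Big)\le CE .$$
Therefore
$$|(F\triangle B)\setminus A|\le C(\delta^{3d-3})^{d/(d-1)}=C\delta^{3d}=C\delta E .$$
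Whenever $|h|\le\delta$, the set $G_h$ agrees with $B$ outside $A$. So it remains to choose $h$ with $|(F\triangle G_h)\cap A|\le C\delta E$.

*Inside the shell.* For every bounded smooth open set $U$ we have $E(U)=P(U)-\int_U\operatorname{div}X$, and $\operatorname{div}X$ is bounded. So (c) provides such a set with $|U\triangle F|\le\delta E$ and $E(U)\le2E$. Let
$$\Gamma=\{x\in\partial U\cap A:\ x\cdot\nu_U(x)\le0\},\qquad N=\{x/|x|:x\in\Gamma\}.$$
On $\Gamma$ we have $1-X\cdot\nu_U\ge1$, so $\mathcal H^{d-1}(\Gamma)\le2E$. Radial projection is $2$-Lipschitz on $A$, so $\mathcal H^{d-1}(N)\le2^dE$. Define
$$h(\theta)=-\delta+\int_{1-\delta}^{1+\delta}\chi_U(r\theta)\,dr\in[-\delta,\delta].$$

Let $\theta\notin N$. As $r$ increases from $1-\delta$ to $1+\delta$, the point $r\theta$ can meet $\partial U$ only transversally and while leaving $U$. So $U$ meets this segment in an initial piece, possibly empty, of length $\delta+h(\theta)$. That is, $U$ and $G_h$ agree on the segment, up to an endpoint.

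The segments with $\theta\in N$ fill a volume of at most $C\delta\,\mathcal H^{d-1}(N)\le C\delta E$. Hence $|(F\triangle G_h)\cap A|\le C\delta E$.

Finally, replace $h$ by any smooth function with values in $[-\delta,\delta]$ that is within $\delta E$ of it in $L^1(S)$. This changes $G_h$ by a set of volume at most $C\delta E$. ∎

## 4. Proof of Theorem 2

Write $D,E,W$ for $D(F),E(F),W(F)$, and let $\delta=E^{1/(3d-1)}$. Constants, including those in $O(\cdot)$, depend only on $d$ and $R$. We shall prove
$$D\ge W-C\delta E. \tag{6}$$
Since $W=E-D$, this gives (2).

As $D\ge0$ and $W\le E$, inequality (6) is trivial if $\delta=0$. It also holds with $C=1/\delta_0$ if $\delta\ge\delta_0$. So we may assume $0<\delta<\delta_0$, for a small $\delta_0=\delta_0(d,R)\le1/4$. Note that $E\le\delta$.

Take $h$ from Lemma 4. Replacing $F$ by $G_h$ and using polar coordinates, we obtain for every bounded Borel function $f$
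$$\int\sigma f\,dx=\int_S\int_0^{h(\theta)}f\big((1+t)\theta\big)(1+t)^{d-1}\,dt\,d\theta+O\big(\delta E\,\|f\|_{L^\infty}\big). \tag{7}$$
The inner integral is oriented, and in it $|t|\le|h(\theta)|\le\delta$.

**Step 1: the bulk term and the constraints.** Taking $f=w$ in (7) gives
$$W=\tfrac{d+1}2\big(1+O(\delta)\big)\|h\|^2+O(\delta E).$$
Since $W\le E$, it follows that
$$\|h\|^2\le CE,\qquad W=\tfrac{d+1}2\|h\|^2+O(\delta E). \tag{8}$$

Next take $f=1$ and $f=x_i\chi_{B_R}$. The left side of (7) vanishes by (1). So $\int_Sh$ and $\int_Sh\,\theta_i$ are $O(\|h\|^2+\delta E)=O(E)$. Hence the $L^2(S)$-orthogonal projection $\ell$ of $h$ onto the affine functions satisfies $\sup|\ell|\le CE$. The function $v=h-\ell$ therefore satisfies
$$\sup|v|\le C\delta,\qquad \int_Svh=\|v\|^2=\|h\|^2+O(\delta E). \tag{9}$$

**Step 2: the test field.** The function $v$ is smooth and has mean zero, so there is $\varphi\in C^\infty(S)$ with
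$$-\Delta\varphi=2d\,v .$$
Let $v=\sum_{k\ge2}v_k$ be the expansion into spherical harmonics. By (d),
$$\|\nabla\varphi\|^2=\sum_{k\ge2}\frac{(2d)^2\|v_k\|^2}{k(k+d-2)}\le2d\,\|v\|^2 .$$
Lemma 3 and (9) give $|\nabla\varphi|\le C\delta\le1/2$. So $g=1-\sqrt{1-|\nabla\varphi|^2}$ is smooth, and $0\le g\le(\frac12+C\delta)|\nabla\varphi|^2$. Hence
$$\int_Sg\le d\,\|v\|^2+C\delta E\le CE. \tag{10}$$

Define
$$Z(r\theta)=\zeta(r)\Big[\big(1-g(\theta)\big)\theta-\nabla\varphi(\theta)\Big],\qquad\zeta(r)=\min\{2r,1\}.$$
This field is Lipschitz on $\mathbb R^d$. The bracket is a unit vector, so $|Z|\le1$. In polar coordinates,
$$\operatorname{div}Z=\Big(\zeta'+\frac{(d-1)\zeta}r\Big)(1-g)+\frac\zeta r\,2d\,v .$$
In particular, $f:=\operatorname{div}Z-(d-1)$ satisfies $\|f\|_{L^\infty}\le C$, and for $|t|\le\delta$
$$(1+t)\,f\big((1+t)\theta\big)=2d\,v-(d-1)t-(d-1)g. \tag{11}$$

**Step 3: the divergence theorem.** By (a), $P(F)\ge\int_F\operatorname{div}Z$ and $\int_B\operatorname{div}Z=P(B)-\int_Sg$. Since $\int\sigma=0$, we get
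$$D\ge\int\sigma f\,dx-\int_Sg. \tag{12}$$
By (7), (11) and (9),
$$
\begin{aligned}
\int\sigma f\,dx&=\int_S\int_0^h\big[2d\,v-(d-1)t-(d-1)g\big](1+t)^{d-2}\,dt\,d\theta+O(\delta E)\\
&=2d\,\|v\|^2-\tfrac{d-1}2\|h\|^2+O(\delta E).
\end{aligned}
$$
In the second line we dropped the term containing $g$, at a cost of at most $C\delta\int_Sg$. We also replaced $(1+t)^{d-2}$ by $1$, at a cost of at most $C\delta\int_S(|vh|+h^2)$. Both errors are $O(\delta E)$ by (8)–(10).

Insert this and (10) into (12), and then use (9) and (8):
$$D\ \ge\ d\,\|v\|^2-\tfrac{d-1}2\|h\|^2-C\delta E\ \ge\ \tfrac{d+1}2\|h\|^2-C\delta E\ \ge\ W-C\delta E .$$
This proves (6), and hence (2).

**Sharpness.** For small $\tau>0$, the ellipsoid $\operatorname{diag}(e^\tau,e^{-\tau},1,\dots,1)B$ is centred, lies in $B_2$ and has volume $\omega$. It equals $G_h$ with $h=\tau Y+O(\tau^2)$ in $C^1(S)$, where $Y=\theta_1^2-\theta_2^2$ satisfies $-\Delta Y=2dY$. In polar coordinates,
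$$
\begin{aligned}
E(G_h)&=\int_S(1+h)^{d-1}\bigg(\sqrt{1+\frac{|\nabla h|^2}{(1+h)^2}}-1+h^2\bigg)=(d+1)\tau^2\|Y\|^2+O(\tau^3),\\
W(G_h)&=(d+1)\int_S\int_0^ht(1+t)^{d-1}\,dt\,d\theta=\tfrac{d+1}2\tau^2\|Y\|^2+O(\tau^3).
\end{aligned}
$$
So $E\to0$ and $D/E=1-W/E\to1/2$ as $\tau\to0$. ∎

## 5. Proof of Theorem 1

We need the well-known qualitative fact that minimizing sequences converge to a ball. For completeness we include the usual concentration-compactness proof, in the manner of Lions [L].

**Lemma 5.** *If $|F_k|=\omega$ and $D(F_k)\to0$, then $|F_k\triangle B|\to0$ after translating the sets and passing to a subsequence.*

*Proof.* Tile $\mathbb R^d$ by cubes $Q$ of volume $2\omega$. By (e),
$$\omega=\sum_Q|F_k\cap Q|\le C\,P(F_k)\,\sup_Q|F_k\cap Q|^{1/d}.$$
So, after translations, $|F_k\cap Q_0|\ge c>0$ for a fixed cube $Q_0$. A subsequence converges in $L^1_{\rm loc}$ to a set $G$ with $m:=|G|\in(0,\omega]$.

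For $L>0$ let $\eta=(1-|x|/L)_+$. Apply (b) to $\eta\chi_{F_k}$ and to $(1-\eta)\chi_{F_k}$, and add. The product rule gives
$$d\omega^{1/d}\bigg[\Big(\int_{F_k}\eta^p\Big)^{1/p}+|F_k\setminus B_L|^{1/p}\bigg]\le P(F_k)+\frac{2\omega}L .$$
Let $k\to\infty$ and then $L\to\infty$. Since $P(B)=d\omega$, we obtain $m^{1/p}+(\omega-m)^{1/p}\le\omega^{1/p}$. Strict concavity forces $m=\omega$. Thus $|F_k\triangle G|\to0$ and $P(G)\le P(B)$. By (b), $G$ is a unit ball, which we translate to $B$. ∎

*Proof of Theorem 1.* Suppose the theorem fails. Then there are sets $F_k$ of finite perimeter and volume $\omega$ with
$$k\,D(F_k)<\inf_yE(F_k-y). \tag{13}$$
By (5), the right side is at most $D(F_k)+2(d+1)\omega$, so $D(F_k)\to0$. By Lemma 5, we may assume $|F_k\triangle B|\to0$.

To centre the sets, consider
$$J_F(y)=\int_{F-y}(4-|x|^2)_+\,dx=\int_F\big(4-|x-y|^2\big)_+\,dx .$$
If $|F|=\omega$, dominated convergence shows that $J_F$ vanishes at infinity and is differentiable, with
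$$\nabla J_F(y)=2\int_{(F-y)\cap B_2}x\,dx .$$
Let $y_k$ be a maximum point of $J_{F_k}$. Then $F_k'=F_k-y_k$ satisfies (1) with $R=2$.

The function $J_B$ has its only maximum at $0$, because the weight $(4-|x|^2)_+$ exceeds $3$ exactly on $B$. Moreover $\sup|J_{F_k}-J_B|\le4|F_k\triangle B|\to0$. Hence $y_k\to0$, and so $|F_k'\triangle B|\to0$.

By (5), $E(F_k')\to0$. Theorem 2 now gives $E(F_k')\le3D(F_k)$ for large $k$, which contradicts (13). ∎

## 6. The classical forms of the inequality

Let $|F|=\omega$. For $0<t\le1$, the set $\{s<t\}$ has volume at most $Ct$, so (5) gives $|F\triangle B|\le Ct+E(F)/t$. Optimizing in $t$, and using $|F\triangle B|\le2\omega$ when $E(F)>1$, we get
$$|F\triangle B|^2\le C(d)\,E(F).$$

Next let $T(F)=\frac12\int_{\partial^*F}|\nu-\theta|^2=\int_{\partial^*F}(1-\theta\cdot\nu)$ be the tilt excess. Considering the two signs of $\theta\cdot\nu$ shows that $1-\theta\cdot\nu\le2(1-X\cdot\nu)$. Hence
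$$T(F)\le2E(F).$$
These are the coercivity bounds of [HL, Lemma 3]. With them, Theorem 1 gives the inequalities of [FMP] and [FJ]:
$$\inf_y\Big(|(F-y)\triangle B|^2+T(F-y)\Big)\le C(d)\,D(F).$$

Conversely, the divergence theorem gives $T(F)=D(F)+(d-1)\int_{F\triangle B}|1-1/r|\,dx$. Since $|1-1/r|\ge s/2$ and $|w|\le(d+1)s$, identity (4) yields $E(F)\le C(d)\,T(F)$. So Theorem 1 and the Fusco–Julin inequality are equivalent.

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[CL] M. Cicalese, G. P. Leonardi, A selection principle for the sharp quantitative isoperimetric inequality, *Arch. Ration. Mech. Anal.* 206 (2012), 617–643.

[FH] J. Fischer, S. Hensel, Weak–strong uniqueness for the Navier–Stokes equation for two fluids with surface tension, *Arch. Ration. Mech. Anal.* 236 (2020), 967–1087.

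[FiMP] A. Figalli, F. Maggi, A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, *Invent. Math.* 182 (2010), 167–211.

[FJ] N. Fusco, V. Julin, A strong form of the quantitative isoperimetric inequality, *Calc. Var. Partial Differential Equations* 50 (2014), 925–937.

[FMP] N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, *Ann. of Math.* 168 (2008), 941–980.

[Fu] B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb R^n$, *Trans. Amer. Math. Soc.* 314 (1989), 619–638.

[FZ] A. Figalli, Y. R.-Y. Zhang, Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime, arXiv:2606.13335 (2026).

[GMR] A. Guerra, J. M. Machado, J. P. G. Ramos, On the effective sharp stability of the Faber–Krahn inequality, arXiv:2609.07772 (2026).

[Gr] M. Gromov, Isoperimetric inequalities in Riemannian manifolds, appendix to V. D. Milman, G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Lecture Notes in Math. 1200, Springer, 1986.

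[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] S. Hensel, T. Laux, The quantitative isoperimetric inequality: A calibration argument, arXiv:2606.17172 (2026).

[L] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984), 109–145.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.
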